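\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{CN}[theorem]{Conjecture}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim.]}{\end{proof}}

\newcommand{\vc}{\mathrm{vc}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cuboid}{\mathrm{cuboid}}
\newcommand{\local}{\mathrm{local}}
\newcommand{\mat}{\mathrm{Matroid}}

\title{From localizations of cuboids to the VC dimension of\\ cube-ideal set-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a cube-ideal set-system $S\subseteq\{0,1\}^n$, that is, one whose cuboid is an ideal clutter, and let $\lambda\geq 3$ be its connectivity. Abdi, Cornu\'ejols, Dadush and Dalirrooyfard conjectured that $S$ has VC dimension at least $(1-2/\lambda)n+1$.

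We disprove this conjecture for every $\lambda\geq3$, and we show that no coefficient tending to $1$ can replace $1-2/\lambda$: for every $\lambda$ and all large $n$, the VC dimension can be smaller than $4n/5$. This also rules out the weaker bound $(1-H(1/\lambda))n$, which was proposed as an intermediate step. Our examples are random, and their idealness is certified by their \emph{localizations}.

For coordinate subspaces over $GF(2)$ the conjecture can be repaired, and we find the correct constant. The VC dimension of a cube-ideal subspace is at least $(1-\frac{8}{3\lambda})n+\frac53$, and $\frac83$ is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{clutter} $\mathcal C$ over a finite ground set $V$ is a family of subsets of $V$, its \emph{members}, none of which contains another. It is \emph{ideal} if the polyhedron $\{x\in\mathbb R^V_+:x(C)\geq1\ \forall C\in\mathcal C\}$ is integral~\cite{CN94}. Idealness has a counterpart for subsets of the hypercube. A \emph{generalized set covering inequality} is one of the form
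\[
\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq 1\qquad (I,J\subseteq[n],\ I\cap J=\emptyset),
\]
and a set-system $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if its convex hull is described by such inequalities together with $\mathbf 0\leq x\leq\mathbf 1$~\cite{ACGL}. Examples include the cycle space of a graph~\cite{BG86} and the strongly connected re-orientations of a digraph~\cite{EG77}. Several of the main conjectures on ideal clutters have equivalent formulations for cube-ideal set-systems~\cite{ACGL,ACHL}, so one would like to know which properties of these examples hold for the whole class.

\paragraph{Connectivity and VC dimension.}
Let $S\subseteq\{0,1\}^n$ be nonempty. The \emph{connectivity} of $S$ is the least number of variables in a generalized set covering inequality valid for $S$; it is $+\infty$ if $S=\{0,1\}^n$. A set $I\subseteq[n]$ is \emph{shattered} if the projection of $S$ onto $I$ is $\{0,1\}^I$. The \emph{VC dimension} of $S$, denoted $\vc(S)$, is the largest size of a shattered set.

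Let $H:[0,\frac12]\to[0,1]$ be the binary entropy function. Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD} proved that a cube-ideal set-system of connectivity $\lambda\geq3$ satisfies
\begin{equation}\label{eq:known}
|S|\geq 2^{(1-H(1/\lambda))n}\qquad\text{and}\qquad \vc(S)\geq H^{-1}\big(1-H(1/\lambda)\big)\cdot n.
\end{equation}
As $\lambda$ grows, the coefficient of $n$ tends to $1$ in the first bound, but only to $\frac12$ in the second. They predicted that the second bound is far from the truth.

\begin{CN}[\cite{ACDD}, Conjecture 1.7]\label{conj}
If $S\subseteq\{0,1\}^n$ is cube-ideal with connectivity $\lambda\geq3$, then $\vc(S)\geq(1-2/\lambda)n+1$.
\end{CN}

They verified the conjecture for cycle spaces of graphs, where it can be tight, for strong orientations of graphs, and for up-monotone set-systems. As an intermediate step they proposed the bound
\begin{equation}\label{eq:weak}
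\vc(S)\geq\big(1-H(1/\lambda)\big)n,
\end{equation}
which would imply both inequalities in~\eqref{eq:known}.

\paragraph{Multipartite uniform clutters.}
Our approach is related to the work of Abdi and Lee~\cite{AL} on \emph{multipartite uniform clutters}, whose ground set is divided into parts that meet every member exactly once. We use the binary case of two of their principles, both of which extend results of~\cite{ACGL} for parts of size two. The first is that such a clutter is ideal as soon as its \emph{localizations} are. Thus a set-system can be cube-ideal without any global structure, provided that it looks simple from each point outside of it. The second is that, for a coordinate subspace, idealness is a property of the underlying matroid, so that a list of excluded minors leads to a global structure. The first principle certifies the idealness of our counterexamples, and the second is used in our lower bound.

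\paragraph{Our results I.}
We begin by showing that there is no value of $\lambda$ for which Conjecture~\ref{conj} holds.

\begin{theorem}[proved in Section~\ref{sec:local}]\label{small}
For every integer $\lambda\geq3$, there is a cube-ideal set-system $S\subseteq\{0,1\}^{\lambda+1}$ of connectivity $\lambda$ that violates Conjecture~\ref{conj}.
\end{theorem}

These examples miss the conjectured bound by less than one, so one may hope to save the conjecture by adjusting its constants. Our main result shows that this is impossible.

\begin{theorem}[proved in Section~\ref{sec:random}]\label{main}
For every integer $\lambda\geq3$ and every sufficiently large $n$, there is a cube-ideal set-system $S\subseteq\{0,1\}^n$ of connectivity $\lambda$ such that $\vc(S)<\frac45n$.
\end{theorem}

Hence there is no valid bound $\vc(S)\geq c(\lambda)n-o(n)$ with $c(\lambda)\to1$. In particular, as $H(1/33)<\frac15$, the bound~\eqref{eq:weak} is false for every $\lambda\geq33$. Letting the connectivity grow with $n$ does not help either, since the building blocks in our proof have connectivity $\frac23n$. By~\eqref{eq:known} and Theorem~\ref{main}, the best coefficient for large $\lambda$ lies between $\frac12-o(1)$ and $\frac45$. We do not determine its exact value.

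\paragraph{Our results II.}
A \emph{binary space} is a subspace of $GF(2)^n$. Its VC dimension equals its dimension, so \eqref{eq:weak} does hold for binary spaces, by the first inequality in~\eqref{eq:known}. Here Conjecture~\ref{conj} has the right shape but the wrong constant.

\begin{theorem}[proved in Section~\ref{sec:binary}]\label{binary}
The following statements hold:
\begin{enumerate}[(1)]
\item If $S\subsetneq GF(2)^n$ is a cube-ideal binary space of connectivity $\lambda$, then
\[
\vc(S)\geq\Big(1-\frac{8}{3\lambda}\Big)n+\frac53 .
\]
Equality holds for the $[7,4]$ Hamming code.
\item For every positive multiple $\lambda$ of $4$ and infinitely many $n$, there is a cube-ideal binary space $S\subseteq GF(2)^n$ of connectivity $\lambda$ with $\vc(S)=(1-\frac{8}{3\lambda})n+2$.
\end{enumerate}
\end{theorem}

Since $\frac{8}{3\lambda}<H(1/\lambda)$ for all $\lambda\geq3$, Theorem~\ref{binary} improves both bounds in~\eqref{eq:known} for binary spaces. Moreover, by Theorem~\ref{main}, no bound of this shape survives without linearity.

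\paragraph{Summary and organization of the paper.}
Section~\ref{sec:local} recalls localizations, expresses connectivity and VC dimension in terms of subcubes, and proves Theorem~\ref{small}. Section~\ref{sec:random} contains the random construction behind Theorem~\ref{main}. The tools from matroid theory are collected in Section~\ref{sec:matroid} and applied to Theorem~\ref{binary} in Section~\ref{sec:binary}.

\section{Cuboids, localizations, and infeasible subcubes}\label{sec:local}

Take a nonempty set-system $S\subseteq\{0,1\}^n$. Points outside of $S$ are called \emph{infeasible}. Points are added modulo~$2$, and $e_i$ is the $i$th unit vector.

\paragraph{Localizations.}
Let $V_1,\ldots,V_n$ be disjoint copies of $\{0,1\}$. The \emph{cuboid} of $S$ is the multipartite uniform clutter over $V_1\cup\cdots\cup V_n$ that has a member $\{x_1,\ldots,x_n\}$, with $x_i\in V_i$, for each $x\in S$. A localization is a minor obtained by contracting one element of every part. The contracted elements form a point $v\in\{0,1\}^n$. If the remaining element of $V_i$ is renamed $i$, the localization is
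\[
\local(S,v)=\text{the minimal sets of }\big\{\{i\in[n]:x_i\neq v_i\}:\ x\in S\big\}.
\]
For $v\in S$ this is the trivial clutter $\{\emptyset\}$, which is ideal.

\begin{theorem}[\cite{ACGL}; \cite{AL}, Theorem 2.7]\label{localization}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $S$ is cube-ideal,
\item $\cuboid(S)$ is ideal,
\item $\local(S,v)$ is ideal for every infeasible point $v$.
\end{enumerate}
\end{theorem}

In our counterexamples to~\eqref{eq:weak}, and in those of Theorem~\ref{small}, the basic pieces have localizations with pairwise disjoint members, and such clutters are ideal. Set-systems with this property are called \emph{resistant} in~\cite{ACL}.

\paragraph{Subcubes.}
For $F\subseteq[n]$ and $p\in\{0,1\}^n$, the set $Q(F,p):=\{x\in\{0,1\}^n:x_i=p_i\ \forall i\notin F\}$ is a \emph{subcube} with \emph{free set} $F$. It is \emph{infeasible} if all of its points are. The $0,1$ points that violate a generalized set covering inequality form a subcube, whose free set consists of the variables absent from the inequality. This gives the following.

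\begin{RE}\label{dictionary}
Let $S\neq\{0,1\}^n$. Then the following statements hold:
\begin{enumerate}[(1)]
\item The connectivity of $S$ is $n-\max|F|$, where $F$ ranges over the free sets of infeasible subcubes.
\item A set $I\subseteq[n]$ is shattered if and only if no infeasible subcube has a free set containing $[n]-I$.
\end{enumerate}
\end{RE}

So, to obtain $\vc(S)<n-t$, we must find an infeasible subcube in each of the $\binom nt$ directions of dimension $t$. For $t=1$ a single path will do. That the resulting set-system is cube-ideal also follows from~\cite{CL18}.

\begin{proof}[{\bf Proof of Theorem~\ref{small}}]
Let $n:=\lambda+1$, let $p^j:=e_1+\cdots+e_j$ for $j=0,\ldots,n$, and let $S:=\{0,1\}^n-\{p^0,\ldots,p^n\}$. If $i\notin\{j,j+1\}$, then $p^j+e_i\in S$. If $0<j<n$, then $p^j+e_j+e_{j+1}\in S$. Hence the members of $\local(S,p^j)$ are the singletons $\{i\}$ with $i\in[n]-\{j,j+1\}$, together with $\{j,j+1\}$ when $0<j<n$. They are pairwise disjoint, so $S$ is cube-ideal by Theorem~\ref{localization}.

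The infeasible points induce a path in the hypercube with one edge in each direction. Thus every singleton is the free set of an infeasible subcube, and no larger set is. By Remark~\ref{dictionary}, $S$ has connectivity $\lambda$, and
\[
\vc(S)=\lambda-1<\lambda-\frac2\lambda=\Big(1-\frac2\lambda\Big)n+1,
\]
as required.
\end{proof}

For larger $t$ we keep the subcubes away from each other. Call two subcubes \emph{separated} if each point of one differs from each point of the other in at least two coordinates. Equivalently, $Q(F,p)$ and $Q(F',p')$ are separated if $p,p'$ differ in at least two coordinates outside of $F\cup F'$. The next lemma describes one of the basic examples of resistant sets~\cite{ACL}; we include the short proof.

\begin{LE}\label{separated}
Let $Q_1,\ldots,Q_M\subsetneq\{0,1\}^n$ be pairwise separated subcubes, and let $S$ be the complement of their union. Then $S$ is cube-ideal, and every infeasible subcube is contained in some $Q_j$.
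\end{LE}
\begin{proof}
Let $v\in Q_j$, and let $F$ be the free set of $Q_j$. For $i\notin F$, the point $v+e_i$ is not in $Q_j$, and by separation it is in no other subcube, so it belongs to $S$. Moreover, every point of $S$ differs from $v$ somewhere outside of $F$. Hence $\local(S,v)=\{\{i\}:i\notin F\}$, and $S$ is cube-ideal by Theorem~\ref{localization}. The second assertion holds because a subcube is connected in the hypercube, while no edge joins two distinct $Q_j$'s.
\end{proof}

\paragraph{Products.}
The convex hull of $S_1\times S_2$ is the product of the two convex hulls. A subcube $Q_1\times Q_2$ avoids $S_1\times S_2$ precisely when $Q_1$ avoids $S_1$ or $Q_2$ avoids $S_2$. We therefore have the following.

\begin{RE}\label{product}
A product of nonempty cube-ideal set-systems is cube-ideal. Its connectivity is the minimum of their connectivities, and its VC dimension is the sum of their VC dimensions.
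\end{RE}

\section{Separated subcubes in every direction}\label{sec:random}

In this section we prove Theorem~\ref{main}. We work in dimension $15k$, and we look for separated subcubes whose free sets cover all sets of size $3k$. It is wasteful to use one subcube for each of these sets, so we use fewer subcubes, of dimension $5k$. Their free sets are chosen at random, as in the usual construction of covering designs~\cite{ES74}. Their positions are then chosen greedily, as in Gilbert's construction of codes~\cite{Gilbert}. Two subcubes are harder to separate when their free sets have a small intersection, and the second condition below limits how often this happens.

\begin{LE}\label{free-sets}
Take an integer $k\geq1$, and let $n:=15k$ and $M:=n^2\,63^k$. Then there are sets $F_1,\ldots,F_M\subseteq[n]$, each of size $5k$, such that the following statements hold:
\begin{enumerate}[(1)]
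\item every subset of $[n]$ of size $3k$ is contained in some $F_i$,
\item for every $F\subseteq[n]$ of size $5k$, we have $\ \sum_{i=1}^M2^{-|F\cap F_i|}\leq 2M(5/6)^{5k}+n$.
\end{enumerate}
\end{LE}
\begin{proof}
Choose $F_1,\ldots,F_M$ independently and uniformly among the subsets of $[n]$ of size $5k$.

\begin{claim}
A given set $J$ of size $3k$ violates (1) with probability at most $e^{-n}$.
\end{claim}
\begin{cproof}
The probability that $J\subseteq F_i$ is $\pi:=\binom{5k}{3k}\big/\binom{15k}{3k}$. The standard entropy estimates for binomial coefficients give
\[
\binom{15k}{3k}\leq\Big(\frac{5^{15}}{4^{12}}\Big)^k\qquad\text{and}\qquad\binom{5k}{3k}\geq\frac1{5k+1}\Big(\frac{5^5}{108}\Big)^k.
\]
As $108\cdot5^{10}/4^{12}=62.86\ldots<63$, we get $1/\pi\leq n\,63^k$. Hence $(1-\pi)^M\leq e^{-\pi M}\leq e^{-n}$.
\end{cproof}

\begin{claim}
A given set $F$ of size $5k$ violates (2) with probability at most $e^{-n}$.
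\end{claim}
\begin{cproof}
Let $X_i:=2^{-|F\cap F_i|}$ and $\mu:=(5/6)^{5k}$. Put $a_j:=\frac12$ for $j\in F$ and $a_j:=1$ for $j\notin F$. Then $X_i=\prod_{j\in F_i}a_j$, and $a_1,\ldots,a_n$ have mean $\frac56$. So $\mathbb E[X_i]\leq\mu$ by Maclaurin's inequality. Since $e^x\leq1+2x$ on $[0,1]$, we obtain $\mathbb E[e^{X_i}]\leq e^{2\mu}$, and therefore $\mathbb E[e^{X_1+\cdots+X_M}]\leq e^{2M\mu}$. The claim now follows from Markov's inequality.
\end{cproof}

By Claims 1 and 2, our choice fails with probability at most $2\cdot2^ne^{-n}<1$, as required.
\end{proof}

\begin{LE}\label{block}
For every sufficiently large integer $k$, there is a cube-ideal set-system $R_k\subseteq\{0,1\}^{15k}$ of connectivity $10k$ such that $\vc(R_k)\leq12k-1$.
\end{LE}
\begin{proof}
Take $n,M$ and $F_1,\ldots,F_M$ from Lemma~\ref{free-sets}. We choose points $p^1,\ldots,p^M$, one at a time, so that the subcubes $Q_i:=Q(F_i,p^i)$ are pairwise separated.

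Suppose that $p^1,\ldots,p^{j-1}$ have been chosen, and let $p\in\{0,1\}^n$ be uniformly random. For $i<j$, the number of coordinates outside of $F_i\cup F_j$ is $m_i:=5k+|F_i\cap F_j|$. The subcube $Q(F_j,p)$ fails to be separated from $Q_i$ precisely when $p$ and $p^i$ differ in at most one of these coordinates, which happens with probability $(m_i+1)2^{-m_i}$. By Lemma~\ref{free-sets}~(2) applied to $F=F_j$, the probability that this happens for some $i<j$ is at most
\[
(n+1)\,2^{-5k}\sum_{i=1}^M2^{-|F_i\cap F_j|}\ \leq\ (n+1)\left(2n^2\Big(63\cdot\frac{5^5}{12^5}\Big)^k+\frac{n}{32^k}\right).
\]
As $63\cdot5^5/12^5=196875/248832<0.8$ and $n=15k$, the right-hand side is less than $1$ for all large $k$. So a suitable $p^j$ exists.

Let $R_k$ be the complement of $Q_1\cup\cdots\cup Q_M$. By Lemma~\ref{separated}, $R_k$ is cube-ideal, and the largest free set of an infeasible subcube has size $5k$. Thus $R_k$ has connectivity $10k$ by Remark~\ref{dictionary}~(1). By Lemma~\ref{free-sets}~(1) and Remark~\ref{dictionary}~(2), no set of size $12k$ is shattered, as required.
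\end{proof}

It remains to adjust the dimension and the connectivity, which we do by taking products.

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Fix $k$ such that $10k\geq\lambda$ and Lemma~\ref{block} applies. Write $n=15km+t$ with $\lambda\leq t<\lambda+15k$. The set-system $T:=\{x\in\{0,1\}^t:(x_1,\ldots,x_\lambda)\neq\mathbf 0\}$ has connectivity $\lambda$, and it is cube-ideal by Lemma~\ref{separated}. Let $S$ be the product of $T$ and $m$ copies of $R_k$. By Remark~\ref{product}, $S$ is cube-ideal, it has connectivity $\lambda$, and
\[
\vc(S)\leq m(12k-1)+t=\frac45n-m+\frac t5.
\]
Since $t$ is bounded while $m$ grows with $n$, this is less than $\frac45n$ for all large $n$.
\end{proof}

\section{Binary spaces, matroids, and separations}\label{sec:matroid}

We follow~\cite{Oxley} for matroid terminology, and we identify vectors over $GF(2)$ with their supports. For a binary space $S$, let $\mat(S)$ be the binary matroid whose cycle space is $S$. Its dual is $\mat(S^\perp)$. A set $I$ is shattered by $S$ if and only if it contains no nonzero vector of $S^\perp$. Hence we have the following.

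\begin{RE}\label{binary-dictionary}
Let $S\subsetneq GF(2)^n$ be a binary space. Then $\vc(S)=\dim S$, and the connectivity of $S$ is the least size of a nonempty cycle of $\mat(S^\perp)$.
\end{RE}

\paragraph{Excluded minors.}
Let $\mathcal N$ be the class of binary matroids that have none of $F_7$, $R_{10}$, $M(K_5)$ as a minor. The next theorem is usually stated for the dual matroid, in terms of the sums of circuits property.

\begin{theorem}[\cite{Seymour81,BG86}; see also \cite{ACGL}]\label{excluded}
A binary space $S$ is cube-ideal if and only if $\mat(S^\perp)\in\mathcal N$.
\end{theorem}

Let $N$ be a binary matroid with ground set $E$ and cycle space $Z$. Its \emph{nullity} is $\nu:=\dim Z$. For $X\subseteq E$, let $Z[X]$ be the space of cycles contained in $X$, and let $\nu_X:=\dim Z[X]$. For a partition $(X,Y)$ of $E$, put
\[
\kappa(X,Y):=\rank(X)+\rank(Y)-\rank(E)=\nu-\nu_X-\nu_Y.
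\]
The partition is a \emph{$2$-separation} if $\kappa(X,Y)\leq1$ and $|X|,|Y|\geq2$. It is a \emph{proper $3$-separation} if $\kappa(X,Y)\leq2$ and $|X|,|Y|\geq4$. Denote by $V_8$ the graph consisting of an $8$-cycle and its four long diagonals.

\begin{theorem}\label{classical}
The following statements hold:
\begin{enumerate}[(1)]
\item \emph{(\cite{Seymour80}; see \cite{Oxley})} A $3$-connected binary matroid with no $F_7$ minor is regular or isomorphic to $F_7^*$.
\item \emph{(\cite{Seymour80})} A $3$-connected regular matroid with no proper $3$-separation is graphic, cographic, or isomorphic to $R_{10}$.
\item \emph{(\cite{Seymour80})} The two parts of a $2$-sum are isomorphic to minors of it. So are the two parts of a $3$-sum of binary matroids, provided that the sum is $3$-connected.
\item \emph{(\cite{Wagner})} An edge-maximal simple graph on at least four vertices with no $K_5$ minor can be built from plane triangulations and copies of $V_8$ by repeatedly pasting along edges and triangles.
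\end{enumerate}
\end{theorem}

We need the following well-known consequence, which goes back to~\cite{Seymour81}.

\begin{LE}\label{basic}
Let $N\in\mathcal N$ be $3$-connected and regular, with no proper $3$-separation. Then $N$ is cographic, or it is isomorphic to $M(V_8)$ or $M(K_{3,3})$.
\end{LE}
\begin{proof}
By Theorem~\ref{classical}~(2), we may assume that $N=M(G)$ for a simple, $3$-connected, nonplanar graph $G$ with no $K_5$ minor. Add edges to $G$ to obtain an edge-maximal graph $G'$ with no $K_5$ minor. As $G'$ is $3$-connected, its construction in Theorem~\ref{classical}~(4) involves no pasting along an edge. Since $V_8$ has no triangle, either $G'=V_8$, in which case $G=V_8$, or $G'$ is built from plane triangulations by pasting along triangles.

In the latter case, some step pastes two planar graphs along a triangle $U$ and creates a nonplanar graph. Then $U$ is non-facial in one of the two graphs, so deleting its vertices leaves at least three components. Later pastings do not merge these components, so $G-U$ has at least three components as well.

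Each component is incident with at least three edges of $G$. Choose two components incident with the fewest edges, let $X$ be the set of edges incident with them, and let $Y:=E-X$. Only the vertices of $U$ meet both $X$ and $Y$, so $\kappa(X,Y)\leq2$. As $|X|\geq6$ and there is no proper $3$-separation, $|Y|=3$. It follows that $G$ has nine edges and that each of the three components is a single vertex, so $G=K_{3,3}$.
\end{proof}

\paragraph{Splitting along a separation.}
Suppose that $\kappa:=\kappa(X,Y)\in\{1,2\}$. Let $T$ be a set of new elements, with $|T|=1$ if $\kappa=1$ and $|T|=3$ if $\kappa=2$. Choose a linear map $\theta:Z\to GF(2)^T$ with kernel $Z[X]+Z[Y]$ such that, if $\kappa=2$, its image consists of the even subsets of $T$. Let $N_X$ be the binary matroid over $X\cup T$ with cycle space
\[
\{(C\cap X)\cup\theta(C):\ C\in Z\},
\]
and define $N_Y$ in the same way, with the same $\theta$. The nullity of $N_X$ is $\nu-\nu_Y=\nu_X+\kappa$.

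\begin{LE}\label{split}
Suppose that $N$ is connected and $(X,Y)$ is a $2$-separation, or that $N$ is $3$-connected and $(X,Y)$ is a proper $3$-separation. Then $N_X$ and $N_Y$ are isomorphic to proper minors of $N$.
\end{LE}
\begin{proof}
Both matroids have fewer elements than $N$. In the first case, $N$ is their $2$-sum, so Theorem~\ref{classical}~(3) applies.

In the second case, let $N_X^\Delta$ and $N_Y^\Delta$ be obtained by adding the vector $T$ as a further generator of the two cycle spaces. Then $N$ is the $3$-sum of $N_X^\Delta$ and $N_Y^\Delta$ along the triangle $T$. So $N_X^\Delta$ is isomorphic to a minor of $N$, by Theorem~\ref{classical}~(3). The cycle space of $N_X^\Delta$ has three properties:
\begin{enumerate}[(a)]
\item its vectors contained in $T$ are $\emptyset$ and $T$,
\item its vectors contained in $X$ form $Z[X]$,
\item its projection onto $X$ is the projection $P$ of $Z$ onto $X$.
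\end{enumerate}
These properties determine the space up to a permutation of $T$. Indeed, such a space is specified by an isomorphism between the two-dimensional spaces $P/Z[X]$ and $GF(2)^T/\{\emptyset,T\}$, and the six isomorphisms differ by permutations of $T$.

Taking orthogonal complements, we see that the cycle space of $(N_X)^*$ satisfies (a)--(c) with $Z^\perp$ in place of $Z$. Hence $(N_X)^*\cong(N^*)^\Delta_X$. As $(X,Y)$ is also a proper $3$-separation of the $3$-connected matroid $N^*$, this is isomorphic to a minor of $N^*$. Therefore $N_X$, and likewise $N_Y$, is isomorphic to a minor of $N$.
\end{proof}

\section{The sharp bound for binary spaces}\label{sec:binary}

In this section we prove Theorem~\ref{binary}. For the induction we need a weighted statement. Call $\ell\in\mathbb R_+^E$ \emph{admissible} for a binary matroid if $\ell(C)\geq1$ for every nonempty cycle $C$. Weighted girth bounds have been propagated through Seymour's decomposition before, for regular matroids of small rank, by Kennard, Wiemeler and Wilking~\cite{KWW}. What matters below is the pair of additive constants, which pay exactly for the new elements created by a split.

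\begin{theorem}\label{weighted}
Let $N\in\mathcal N$ have ground set $E$ and nullity $\nu\geq1$, and let $\ell$ be admissible for $N$. Then the following statements hold:
\begin{enumerate}[(1)]
\item $\ell(E)\geq(3\nu+5)/8$,
\item if $N$ is regular and $\nu\geq2$, then $\ell(E)\geq(3\nu+6)/8$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose for a contradiction that $(N,\ell)$ violates (1) or (2), with $|E|$ as small as possible.

\begin{claim}
$N$ is connected.
\end{claim}
\begin{cproof}
There is no coloop, since deleting it would give a smaller counterexample. So if $N$ is not connected, it is the direct sum of two matroids of positive nullity. Applying (1) to both gives $\ell(E)\geq(3\nu+10)/8$, a contradiction.
\end{cproof}

\begin{claim}
$N$ is not cographic, and it is isomorphic to none of $F_7^*$, $M(K_{3,3})$, $M(V_8)$.
\end{claim}
\begin{cproof}
In each case we verify the bounds directly. Let $N=M(G)^*$ with $G$ connected. Then $G$ has $\nu+1$ vertices, the cut at each vertex is a nonempty cycle of $N$, and each element lies in at most two of these cuts. So $\ell(E)\geq(\nu+1)/2$, which implies (1) and (2).

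For $F_7^*$, which is not regular, we have $\nu=3$. Each element lies in four of the seven nonempty cycles, so $\ell(E)\geq\frac74=\frac{14}8$.

For $K_{3,3}$ we have $\nu=4$. Each edge lies in four of the nine $4$-cycles, so $\ell(E)\geq\frac94=\frac{18}8$.

For $V_8$ we have $\nu=5$. Give weight $\frac13$ to each of the four $4$-cycles, and weight $\frac16$ to each of the eight cycles formed by a diagonal and half of the $8$-cycle. Every edge is covered with total weight $1$, so $\ell(E)\geq\frac83>\frac{21}8$.
\end{cproof}

Given a partition $(X,Y)$ and a map $\theta$ as in Section~\ref{sec:matroid}, define for each nonzero $t$ in the image of $\theta$
\[
d(t):=\min\{\ell(C\cap X):\ C\in Z,\ \theta(C)=t\},\qquad u(t):=\max\{0,1-d(t)\}.
\]
Define $d'(t)$ and $u'(t)$ in the same way, with $Y$ in place of $X$. An extension of $\ell|_X$ to $X\cup T$ by nonnegative values is admissible for $N_X$ whenever $\ell(t)\geq u(t)$ for all such $t$. If $\theta(C)=\theta(C')=t$, then $(C\cap X)\cup(C'\cap Y)$ is a nonempty cycle of $N$. Hence $d(t)+d'(t)\geq1$, and so
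\begin{equation}\label{eq:complementary}
u(t)+u'(t)\leq1.
\end{equation}

\begin{claim}
$N$ is $3$-connected.
\end{claim}
\begin{cproof}
Suppose that $(X,Y)$ is a $2$-separation. Give the new element length $u(T)$ in $N_X$ and length $u'(T)$ in $N_Y$. The two nullities are positive and add up to $\nu+1$. By Lemma~\ref{split}, \eqref{eq:complementary} and the minimality of $N$,
\[
\ell(E)+1\geq\frac{3(\nu+1)+10}{8},
\]
which is (1). If $N$ is regular and $\nu\geq2$, then (2) applies to at least one of $N_X,N_Y$. The right-hand side then increases by $\frac18$, which gives (2). This contradicts the choice of $N$.
\end{cproof}

By Claims 2 and 3 and Theorem~\ref{classical}~(1), $N$ is regular. So by Lemma~\ref{basic}, $N$ has a proper $3$-separation $(X,Y)$, and $\nu=\nu_X+\nu_Y+2$. Write $T=\{1,2,3\}$ and $u_i:=u(T-\{i\})$, and put
\[
\sigma:=\tfrac12(u_1+u_2+u_3),\qquad p:=\max\{\sigma,u_1,u_2,u_3\},\qquad q:=\min\{u_1,u_2,u_3\}.
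\]
Define $u_i',\sigma',p',q'$ in the same way from $u'$. The next claim gives two ways of bounding the length of each side.

\begin{claim}
$\ell(X)\geq\frac38\nu_X+\frac32-p$ and $\ell(X)\geq\frac38\nu_X+1-q$. The same holds for $Y$, with $p'$ and $q'$.
\end{claim}
\begin{cproof}
The numbers $p-u_i$ are nonnegative, and their sum is $3p-2\sigma\geq p$. So we can choose $\ell_i\in[0,p-u_i]$ for $i\in T$ with $\ell_1+\ell_2+\ell_3=p$. Then $\ell(T-\{i\})=p-\ell_i\geq u_i$ for each $i$, so this extension is admissible for $N_X$. By Lemma~\ref{split}, $N_X$ is a smaller regular matroid in $\mathcal N$, and it has nullity $\nu_X+2$. Applying (2) to it gives the first inequality.

Next choose $i$ with $u_i=q$. The cycles of $N_X\setminus i$ come from those $C\in Z$ with $\theta(C)\in\{\emptyset,T-\{i\}\}$, so this matroid has nullity $\nu_X+1$. Giving length $q/2$ to both elements of $T-\{i\}$ is admissible for it. Applying (1) gives the second inequality.
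\end{cproof}

\begin{claim}
$p+p'\leq\frac32$ or $q+q'\leq\frac12$.
\end{claim}
\begin{cproof}
Let $\{i,j,k\}=T$. Since $T-\{i\}$ is the sum of $T-\{j\}$ and $T-\{k\}$, we have $d(T-\{i\})\leq d(T-\{j\})+d(T-\{k\})$. This gives $u_j+u_k\leq1+u_i$ when $u_j,u_k>0$, and the same inequality is trivial otherwise. Hence $\sigma\leq\frac12+u_i$. Together with~\eqref{eq:complementary}, we obtain
\[
\sigma+u_i'\leq\tfrac32\quad\text{for all }i\in T,\qquad\text{and}\qquad\sigma+\sigma'\leq\tfrac32 .
\]
Thus $\sigma+p'\leq\frac32$, and by symmetry $p+\sigma'\leq\frac32$.

Now assume that $p+p'>\frac32$. Then $p\neq\sigma$ and $p'\neq\sigma'$, so $p=u_i$ and $p'=u_j'$ for some $i,j\in T$. By~\eqref{eq:complementary},
\[
q+q'\leq u_j+u_i'\leq(1-p')+(1-p)<\tfrac12,
\]
as required.
\end{cproof}

By Claims 4 and 5, $\ell(E)\geq\frac38(\nu_X+\nu_Y)+\frac32=(3\nu+6)/8$. This contradicts the choice of $N$ and finishes the proof.
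\end{proof}

We are now ready to prove Theorem~\ref{binary}. The lower bound is the case of uniform lengths, and the extremal examples come from the graphs $K_{3,m}$.

\begin{proof}[{\bf Proof of Theorem~\ref{binary}}]
{\bf (1)} Let $N:=\mat(S^\perp)$. Then $N\in\mathcal N$ by Theorem~\ref{excluded}. By Remark~\ref{binary-dictionary}, $N$ has nullity $\nu=n-\vc(S)\geq1$, and $\frac1\lambda\mathbf 1$ is admissible for $N$. Theorem~\ref{weighted}~(1) gives $n/\lambda\geq(3\nu+5)/8$, which rearranges to the stated bound. For the Hamming code we have $N\cong F_7^*\in\mathcal N$, $n=7$, $\lambda=4$ and $\vc(S)=4$, so equality holds.

{\bf (2)} Take $m\geq2$, and let $G$ be obtained from $K_{3,m}$ by replacing each edge with a path of $\lambda/4$ edges. Let $S$ be the cut space of $G$, so that $\mat(S^\perp)=M(G)$. This matroid is graphic, and $G$ has no $K_5$ minor, so $S$ is cube-ideal by Theorem~\ref{excluded}. The graph $G$ has girth $\lambda$ and $n=3m\lambda/4$ edges, and its cycle space has dimension $2m-2$. By Remark~\ref{binary-dictionary}, $S$ has connectivity $\lambda$, and
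\[
\vc(S)=n-2m+2=\Big(1-\frac8{3\lambda}\Big)n+2,
\]
as required.
\end{proof}

\end{document}
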